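\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[british]{babel}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\begin{frontmatter}
\title{The span of a polar Grassmannian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cardinali, Giuzzi and Pasini determined the dimension of the Grassmann embedding of the polar Grassmannians defined by an arbitrary Hermitian, alternating or quadratic form. We give a short, self-contained proof of their theorem. The main step shows that, for $k$ at most the reduced Witt index, the exterior product of any $k$ pairwise orthogonal vectors lies in the span of the polar $k$-Grassmannian, whether or not the vectors are singular. This leaves only alternating forms, for which we obtain the dimension from Pascal's rule, in all characteristics at once.
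\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\eta$ be a Hermitian, alternating or quadratic form, possibly degenerate, on a vector space $V$ of finite dimension $N$ over a field $\FF$. Hermitian forms are taken with respect to an automorphism $\sigma$ of $\FF$ of order $2$ and are linear in the second argument. If $\eta$ is Hermitian or alternating, put $b:=\eta$ and $Q(x):=\eta(x,x)$. If $\eta$ is quadratic, put $Q:=\eta$ and let $b(x,y):=Q(x+y)-Q(x)-Q(y)$ be its bilinearization. Orthogonality always refers to $b$. A vector $x$ is \emph{singular} if $Q(x)=0$, and a subspace is \emph{totally singular} if both $Q$ and $b$ vanish on it. A \emph{hyperbolic pair} consists of two singular vectors $e,f$ with $b(e,f)=1$.

The Witt decomposition writes $V$ as an orthogonal direct sum
\begin{equation}\label{witt}
V=V_1\oplus\dots\oplus V_n\oplus V_0\oplus R,
\end{equation}
where each of $V_1,\dots,V_n$ is spanned by a hyperbolic pair, $V_0$ has no non-zero singular vector and the radical $R$ consists of the singular vectors of $V^\perp$. As in~\cite{CGP}, we call $n$ the \emph{reduced Witt index} of $\eta$, and $d_0:=\dim(V_0)$ and $d:=\dim(R)$ its \emph{anisotropic} and \emph{singular defect}.

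The points of the \emph{polar $k$-Grassmannian} $\cP_k$ are the totally singular $k$-subspaces of $V$; its lines will play no role here. The \emph{Grassmann embedding} $\varepsilon_k:\cP_k\to\PG(\Ext^kV)$ sends $\langle v_1,\dots,v_k\rangle$ to $\langle v_1\wedge\dots\wedge v_k\rangle$. Its image spans the vector space
\[
W_k:=\langle v_1\wedge\dots\wedge v_k : v_1,\dots,v_k\in V \text{ singular and pairwise orthogonal}\rangle,
\]
and by definition $\dim(\varepsilon_k)=\dim(W_k)$. Throughout, $\binom{m}{j}=0$ if $j<0$ or $j>m$.

\subsection{A survey of earlier work}

Until 2018 the number $\dim(\varepsilon_k)$ was known for certain non-degenerate forms. For alternating forms it was computed by Premet and Suprunenko~\cite{PS} in odd characteristic, and De Bruyn~\cite{B09} treats all fields. For Hermitian forms, the case $d_0=0$ is due to De Bruyn~\cite{B10} (see also Blok and Cooperstein~\cite{BC}) and the case $k=2$ to Cardinali and Pasini~\cite{CP14}. Quadratic forms with $d_0\leq 1$ were dealt with in~\cite{CP13}, except when $d_0=0$ and $k=n$.

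The general result, Theorem~\ref{main} below, is due to Cardinali, Giuzzi and Pasini~\cite{CGP}. They first reduce to non-degenerate forms, and quote the non-degenerate alternating case from the literature. They then make separate inductions, in coordinates, for Hermitian forms, for quadratic forms in characteristic other than $2$ and for quadratic forms in characteristic $2$. Each starts with an explicit computation in $\Ext^2V$, settles $d_0=0$ and then adds the anisotropic part. The last one also needs a normal form for $\eta$ and a known generating set for the span of a symplectic Grassmannian.

We know of no other proof of the full theorem. The sequel~\cite{CGP2} quotes it from~\cite{CGP}. Seynnaeve and Tairi~\cite[Section 3]{ST} prove a related spanning statement in characteristic other than $2$, in which only one factor is required to be singular and orthogonal to the others; they too compute in a hyperbolic basis.

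\subsection{The theorem and the method of this paper}

We shall prove the following.

\begin{MainTheo}[{\cite[Theorem 1]{CGP}}]\label{main}
Let $\eta$ have reduced Witt index $n$ and arbitrary defects $d_0$ and $d$, and let $1\leq k\leq n$.
\begin{enumerate}
\item\label{p1} For $\eta$ Hermitian, $W_k=\Ext^kV$, so that $\dim(\varepsilon_k)=\binom Nk$.
\item\label{p2} For $\eta$ alternating, $\dim(\varepsilon_k)=\binom Nk-\binom N{k-2}$.
\item\label{p3} For $\eta$ quadratic and $\ch(\FF)\neq2$, again $W_k=\Ext^kV$ and $\dim(\varepsilon_k)=\binom Nk$. For $\eta$ quadratic and $\ch(\FF)=2$, the form $\eta$ and its bilinearization define the same space $W_k$, and $\dim(\varepsilon_k)=\binom Nk-\binom N{k-2}$.
\end{enumerate}
\end{MainTheo}

Our main observation is that the word ``singular'' can be deleted from the definition of $W_k$.

\begin{MainTheo}\label{key}
If $1\leq k\leq n$ and $v_1,\dots,v_k\in V$ are pairwise orthogonal, then $v_1\wedge\dots\wedge v_k\in W_k$.
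\end{MainTheo}

Here ``pairwise orthogonal'' means that $b(v_i,v_j)=0$ for $i\neq j$. The proof of Theorem~\ref{key} makes no reference to the characteristic or to either defect. Applied to an orthogonal basis, the theorem gives $W_k=\Ext^kV$. For a quadratic form in characteristic $2$, it says precisely that $W_k$ is the space defined by the bilinearization. So only Part~\ref{p2} needs further work. We prove it by adding one basis vector at a time, for degenerate and non-degenerate forms together.

Some of the ingredients are borrowed. In~\cite{CGP} an anisotropic basis vector is written as a sum of singular vectors with the help of an unused hyperbolic pair of the basis. We use the same device, but Lemma~\ref{span} supplies such a pair in any subspace of small codimension, and this is what frees the argument from a fixed basis. In Section~\ref{symp} we use the symplectic interior product with the conventions of~\cite[Section 2.1]{FM}, which follows Jabuka and Mark~\cite{JM}. The identity~\eqref{weil} is a characteristic-free version of classical formulas: for vectors it is the equation of a pure spinor~\cite{Ch}, and its component of top degree is Weil's formula for the star of a primitive form~\cite{We}. We prove it in the form in which we need it. No result of the works cited above is assumed, beyond standard facts on forms and exterior algebra.

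\paragraph{Structure of the paper}
Section~\ref{prel} contains two elementary lemmas and the proof of Theorem~\ref{key}. Sections~\ref{herm}, \ref{symp} and~\ref{orth} deal in turn with the three parts of Theorem~\ref{main}.

\section{Preliminaries}\label{prel}

For an alternating form every vector is singular, and Theorem~\ref{key} holds by definition. In this section $\eta$ is therefore Hermitian or quadratic. Put $\tau(a):=a+a^\sigma$ in the first case and $\tau(a):=a$ in the second. For $x\in V$, $t\in\FF$ and a singular vector $e$ we have
\begin{equation}\label{shift}
Q(x+te)=Q(x)+\tau\bigl(t\,b(x,e)\bigr).
\end{equation}
The additive map $\tau$ is non-zero and its image contains all values of $Q$. In the Hermitian case this is the surjectivity of the trace onto the fixed field of $\sigma$.

\subsection{Singular vectors and the proof of Theorem~\ref{key}}

\begin{lemma}\label{span}
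Let $U$ be a subspace of $V$ containing $m$ mutually orthogonal hyperbolic pairs. Then every subspace $X$ of $U$ of codimension $c<m$ in $U$ is spanned by its singular vectors.
\end{lemma}
\begin{proof}
We use induction on $c$. Let $c=0$, let $(e,f)$ be one of the pairs and let $x\in U$. If $b(x,e)\neq0$, then by~\eqref{shift} some $x+te$ is singular, and $x=(x+te)-te$. If $b(x,e)=0$, apply this to $x+f$ and subtract $f$.

Let $c>0$ and choose a non-zero linear form $\phi$ on $U$ vanishing on $X$. As $X$ has codimension $c-1$ in $\ker(\phi)$, it suffices to find $m-1$ mutually orthogonal hyperbolic pairs in $\ker(\phi)$. This is clear if $\phi$ vanishes on all the given pairs. Otherwise one of them has a member $e$ with $\phi(e)\neq0$. Replace each member $x$ of the other $m-1$ pairs by
\[
x-\phi(x)\phi(e)^{-1}e\in\ker(\phi).
\]
Since $e$ is singular and orthogonal to all these $x$, the values of $Q$ and $b$ on them do not change. So the new vectors form the required pairs.
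\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We use induction on the number of non-singular factors. If there are none, the product belongs to $W_k$ by definition. Otherwise, reorder the factors so that $v_1$ is non-singular. The subspace $X:=\langle v_2,\dots,v_k\rangle^\perp$ contains $v_1$ and has codimension at most $k-1<n$ in $V$. By~\eqref{witt} and Lemma~\ref{span}, $v_1=\sum_j s_j$ with all $s_j\in X$ singular. Thus
\[
v_1\wedge v_2\wedge\dots\wedge v_k=\sum_j s_j\wedge v_2\wedge\dots\wedge v_k .
\]
In each summand the factors are pairwise orthogonal and fewer of them are non-singular. Hence each summand lies in $W_k$.
\end{proof}

\subsection{Orthogonal bases}

The next fact is standard. We include the argument because $\eta$ may be degenerate.

\begin{lemma}\label{basis}
If $\eta$ is Hermitian, or quadratic with $\ch(\FF)\neq2$, then $V$ has a basis of pairwise orthogonal vectors.
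\end{lemma}
\begin{proof}
If $Q=0$, then~\eqref{shift} gives $\tau(t\,b(x,e))=0$ for all $t$, $x$ and $e$. So $b=0$ and any basis will do. Otherwise choose $v$ with $Q(v)\neq0$. Then $b(v,v)$, which is $Q(v)$ or $2Q(v)$, is non-zero. Hence $V=\langle v\rangle\oplus v^\perp$, and induction on the dimension applies to $v^\perp$.
\end{proof}

\section{Hermitian $k$-Grassmannians}\label{herm}

\begin{proof}[Proof of Part~\ref{p1} of Theorem~\ref{main}]
Take a basis $v_1,\dots,v_N$ of $V$ as in Lemma~\ref{basis}. The products $v_{i_1}\wedge\dots\wedge v_{i_k}$ with $i_1<\dots<i_k$ form a basis of $\Ext^kV$, and all of them lie in $W_k$ by Theorem~\ref{key}.
\end{proof}

\section{Symplectic $k$-Grassmannians}\label{symp}

In this section $\eta=b$ is alternating. By~\eqref{witt}, $V$ has a basis $e_1,\dots,e_N$ in which $(e_{2i-1},e_{2i})$, for $1\leq i\leq n$, are mutually orthogonal hyperbolic pairs and the remaining vectors span $R$. Put $U_m:=\langle e_1,\dots,e_m\rangle$. We shall compare the spaces
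\[
W_{m,k}:=\langle v_1\wedge\dots\wedge v_k : v_1,\dots,v_k\in U_m\text{ pairwise orthogonal}\rangle
\quad\text{and}\quad
A_{m,k}:=W_k\cap\Ext^kU_m .
\]
Clearly $W_{m,k}\subseteq A_{m,k}$, and both equal $W_k$ for $m=N$. The empty product is $1$, so for $k=0$ all these spaces are $\FF$.

Recall that the \emph{contraction} with a linear form $\phi$ on $V$ is the linear operator on $\Ext V$ given by
\begin{equation}\label{contr}
\iota_\phi(v_1\wedge\dots\wedge v_k)=\sum_{i=1}^k(-1)^{i-1}\phi(v_i)\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k .
\end{equation}
It satisfies $\iota_\phi^2=0$ and $\iota_\phi(x\wedge y)=\iota_\phi(x)\wedge y+(-1)^jx\wedge\iota_\phi(y)$ for $x\in\Ext^jV$. By~\eqref{contr}, it maps $W_k$ into $W_{k-1}$.

The first lemma starts the induction on $m$, and the second provides its step.

\begin{lemma}\label{start}
If $1\leq k\leq n$, then $A_{2k-2,k}=0$.
\end{lemma}
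\begin{proof}
The projection of $V$ onto $U_{2n}$ along $R$ preserves $b$. So the map it induces on $\Ext^kV$ sends $W_k$ into $W_{2n,k}$, and it fixes every element of $\Ext^kU_{2k-2}$. We may therefore assume that $V=U_{2n}$.

For $v\in V$ let $\iota_v$ be the contraction with $b(\,\cdot\,,v)$. As $\iota_v$ is linear in $v$ and $\iota_v^2=0$, the rule $\iota_{v_1\wedge\dots\wedge v_j}:=\iota_{v_1}\cdots\iota_{v_j}$ defines operators $\iota_w$ which depend linearly on $w\in\Ext V$. Put
\[
\Omega:=(1+e_1\wedge e_2)\wedge(1+e_3\wedge e_4)\wedge\dots\wedge(1+e_{2n-1}\wedge e_{2n}).
\]
The $n$ factors are central in $\Ext V$. If $v$ is $e_{2i-1}$ or $e_{2i}$, then $\iota_v$ annihilates all factors but the $i$-th, and
\[
\iota_v(1+e_{2i-1}\wedge e_{2i})=v=v\wedge(1+e_{2i-1}\wedge e_{2i}).
\]
By linearity, $\iota_v(\Omega)=v\wedge\Omega$ for every $v\in V$. More generally,
\begin{equation}\label{weil}
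\iota_w(\Omega)=w\wedge\Omega\qquad\text{for all } j\geq 1 \text{ and } w\in W_j .
\end{equation}
Indeed, it is enough to consider $w=v\wedge w'$, where $w'$ is a product of $j-1$ pairwise orthogonal vectors of $v^\perp$. Then $\iota_v(w')=0$ and, by induction on $j$,
\[
\iota_w(\Omega)=\iota_v(w'\wedge\Omega)=(-1)^{j-1}w'\wedge v\wedge\Omega=w\wedge\Omega .
\]

Now let $w\in A_{2k-2,k}$. Write $\Omega=\Omega'\wedge\Omega''$, where $\Omega'$ is the product of the first $k-1$ factors. Since $\iota_v(\Omega'')=0$ for $v\in U_{2k-2}$, identity~\eqref{weil} reads $\iota_w(\Omega')\wedge\Omega''=w\wedge\Omega'\wedge\Omega''$. The element $\Omega''$ is invertible, because $\Omega''-1$ is nilpotent. Hence
\[
\iota_w(\Omega')=w\wedge\Omega'.
\]
All terms on the left have degree at most $(2k-2)-k=k-2$, whereas the component of degree $k$ on the right is $w$. So $w=0$.
\end{proof}

Let $\partial_m$ be the contraction with the $m$-th coordinate function of the basis $e_1,\dots,e_N$. For $x\in\Ext^kU_{m-1}$ and $y\in\Ext^{k-1}U_{m-1}$ we have $\partial_m(x+e_m\wedge y)=y$. Thus $\partial_m$ maps $\Ext^kU_m$ onto $\Ext^{k-1}U_{m-1}$ with kernel $\Ext^kU_{m-1}$.

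\begin{lemma}\label{step}
If $k\geq1$ and $2k-1\leq m\leq N$, then $W_{m-1,k-1}\subseteq\partial_m(W_{m,k})$.
\end{lemma}
\begin{proof}
Let $y$ be the product of a basis of a totally singular $(k-1)$-subspace $Y$ of $U_{m-1}$. We must show that $y\in\partial_m(W_{m,k})$. In this proof $\perp$ is taken inside $U_m$.

If $Y^\perp\not\subseteq U_{m-1}$, choose $v\in Y^\perp$ with $m$-th coordinate $1$. Then $v\wedge y\in W_{m,k}$ and $\partial_m(v\wedge y)=y$.

Suppose that $Y^\perp\subseteq U_{m-1}$. Then $e_m$ is not orthogonal to $U_{m-1}$, so $m$ is even and $m\leq2n$. Hence $U_m$ is non-degenerate and $U_{m-1}=e^\perp$, where $e:=e_{m-1}$. A subspace $X$ of $U_m$ therefore satisfies $X^\perp\subseteq U_{m-1}$ if and only if $e\in X$. In particular $Y=\langle e\rangle\oplus Z$ for some $Z$, and after rescaling $y=e\wedge z$ with $z$ the product of a basis of $Z$. As $\dim(Y^\perp)=m-k+1\geq k$, there is a vector $u\in Y^\perp\setminus Y$. The $(k-1)$-subspaces $\langle u,Z\rangle$ and $\langle e+u,Z\rangle$ of $U_{m-1}$ are totally singular and do not contain $e$. So the first case applies to both of them, and
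\[
y=(e+u)\wedge z-u\wedge z\in\partial_m(W_{m,k}).\qedhere
\]
\end{proof}

\begin{theorem}\label{pascal}
Let $0\leq k\leq n$ and $\max(0,2k-2)\leq m\leq N$. Then $A_{m,k}=W_{m,k}$, and this space has dimension $\binom mk-\binom m{k-2}$.
\end{theorem}
\begin{proof}
The statement is trivial for $k=0$. For $m=2k-2$ it follows from Lemma~\ref{start}, as $\binom{2k-2}{k}=\binom{2k-2}{k-2}$. Let $k\geq1$ and $m\geq2k-1$, and use induction on $m$. Since $\partial_m(W_k)\subseteq W_{k-1}$, the operator $\partial_m$ restricts to a map
\[
A_{m,k}\longrightarrow A_{m-1,k-1}=W_{m-1,k-1}
\qquad\text{with kernel}\qquad A_{m-1,k}=W_{m-1,k}.
\]
The subspace $W_{m,k}$ of $A_{m,k}$ contains the kernel and, by Lemma~\ref{step}, is mapped onto the target. Hence $W_{m,k}=A_{m,k}$ and, by Pascal's rule,
\[
\dim(W_{m,k})=\binom{m-1}{k}-\binom{m-1}{k-2}+\binom{m-1}{k-1}-\binom{m-1}{k-3}=\binom mk-\binom m{k-2}.\qedhere
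\]
\end{proof}

Part~\ref{p2} of Theorem~\ref{main} is the case $m=N$ of Theorem~\ref{pascal}.

\section{Orthogonal $k$-Grassmannians}\label{orth}

\begin{proof}[Proof of Part~\ref{p3} of Theorem~\ref{main}]
If $\ch(\FF)\neq2$, then $V$ has an orthogonal basis by Lemma~\ref{basis}, and Theorem~\ref{key} gives $W_k=\Ext^kV$ as in Section~\ref{herm}.

If $\ch(\FF)=2$, then the bilinearization $b$ is alternating. By Theorem~\ref{key}, $W_k$ is the span of all products of $k$ pairwise orthogonal vectors, which is the space that $b$ defines. As $b$ is non-degenerate on $V_1\oplus\dots\oplus V_n$, its reduced Witt index is at least $n$, hence at least $k$. Part~\ref{p2}, applied to $b$, now gives $\dim(W_k)=\binom Nk-\binom N{k-2}$.
\end{proof}

\end{document}
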